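\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Etor}{E_{\mathrm{tor}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The height gap in large non-abelian extensions]
{A Short Proof of the Height Gap in Large non-Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an elliptic curve $E/\Q$ and a Galois extension $L/\Q$ whose local
degrees are at most $d$. Frey proved that the positive heights in $L(\Etor)$
are bounded away from zero. We give a short proof that treats curves with and
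without complex multiplication together. It needs no higher ramification
groups, no equidistribution and no open image theorem. It yields the lower
bound $p^{-3d-14}$ for any supersingular prime $p>\max(3,d)$.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E/\Q$ and a field $L\subset\Qb$, write $L(\Etor)$ for
the field generated over $L$ by the torsion points of $E$. Write $h$ for the
absolute logarithmic Weil height and $\mu_\infty$ for the group of roots of
unity. Habegger \cite{Hab13} proved that $h$ has a positive lower bound on
$\Q(\Etor)^*\setminus\mu_\infty$. Frey made this explicit in \cite{Fre21} and
extended it to infinite base fields in \cite{Fre22}. We give a short proof of
the latter result.

\begin{theorem}[Frey]\label{thm:gap}
Suppose that $E/\Q$ is an elliptic curve and that $L/\Q$ is a Galois extension,
finite or not, whose local degrees above all but finitely many primes are at
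most $d$. Then there is $c>0$ with $h(\alpha)\geq c$ for all
$\alpha\in L(\Etor)^*\setminus\mu_\infty$. If $E$ has complex multiplication,
$c$ can be computed from $d$ alone.
\end{theorem}

It follows from an explicit estimate. We call a prime \emph{supersingular} if
$E$ has good supersingular reduction there.

\begin{theorem}\label{thm:explicit}
Suppose that $E/\Q$ is an elliptic curve, $d$ a positive integer and
$p>\max(3,d)$ a supersingular prime. Suppose that $L/\Q$ is a Galois extension
whose local degrees are at most $d$, either above $p$ or above all but finitely
many primes. Then
\[
h(\alpha)\geq p^{-3d-14}\qquad\text{for all }
\alpha\in L(\Etor)^*\setminus\mu_\infty .
\]
\end{theorem}

Theorem 1.2 of \cite{Fre22} gives the bound $(\log p)^4p^{-5p^4}$. It requires
in addition that $p$ exceed $2d+2$ and the exponent of $\Gal(L/\Q)$, and that
$\Gal(\Qb/\Q)\to\Aut E[p]$ be surjective. Since
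$(\log p)^4p^{-5p^4}<p^{4-5p^4}<p^{-3d-14}$ for $p>\max(3,d)$, that theorem is
contained in Theorem \ref{thm:explicit}.

Plessis \cite{Ple21} extended Frey's result to base fields that are restricted
at only one place. Amoroso and Terracini \cite{AT24} shortened Habegger's
method by replacing equidistribution with a lemma from \cite{ADZ14}. Conti,
Piras and Terracini \cite{CT25,CPT26} carried their argument over to $p$-adic
Lie extensions by means of Sen's theorem. The proofs in
\cite{Hab13,Fre22,AT24,CT25,CPT26} share two steps. One is a study of the
higher ramification groups. The other is a normal closure property: the
conjugates of a local Galois group must generate a whole layer of the global
tower. For elliptic curves this is obtained from Serre's open image theorem, so
complex multiplication has to be treated separately.

Our proof omits both steps. We work over the maximal tamely ramified extension
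$T$ of $\Q_p$. This field contains $L$ and all torsion of order prime to $p$,
and over it the congruence we need can be read off from one torsion point
(Lemma \ref{lem:congruence}). We then descend in the local tower $T(E[p^n])$
and never ask in which layer of the global tower a number lies. The only global
information required is that a certain automorphism of order $p$ has few
conjugates, and this follows by counting $p$-th roots of matrices
(Lemma \ref{lem:count}).

The other ideas are known. The use of Frobenius in one case and of inertia in
the other goes back to Amoroso and Dvornicich \cite{AD00}. The supersingular
prime, the use of Lubin--Tate theory and the passage to a centralizer are
Habegger's. The removal of roots of unity in Section \ref{sec:descent} comes
from \cite{AZ10,Hab13}, and we follow the form it has in
\cite[Section 3]{AT24}. The determinant method of Lemma \ref{lem:height} is
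classical in the study of algebraic numbers close to $1$, see
\cite{MW94,Amo96}. Jha and Thangadurai \cite{JT26} also combine a Vandermonde
determinant with inertia elements that have few conjugates; they obtain these
elements from Sen's theorem and the theory of uniform pro-$p$ groups.

Beyond textbook material, which includes Lubin--Tate theory, we use only
Elkies' theorem that $E$ has infinitely many supersingular primes
\cite{Elk87}. It serves to deduce Theorem \ref{thm:gap} from Theorem
\ref{thm:explicit}.

\section{The base field}

Until the end of the proof of Theorem \ref{thm:explicit}, we keep $E$, $d$, $p$
and $L$ as in its statement, and we put $q=p^2$. We regard $\Qb$ as a subfield
of $\Qpb$, with $|p|_p=p^{-1}$. Thus $D=\Gal(\Qpb/\Q_p)$ acts on every Galois
extension of $\Q$, and the local degree of $L$ above $p$ is the order of the
image of $D$ in $\Gal(L/\Q)$. Let $T\subset\Qpb$ be the maximal tamely ramified
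extension of $\Q_p$. The wild inertia group $\Gal(\Qpb/T)$ is a pro-$p$ group.

\begin{lemma}\label{lem:base}
Every element of $D$ has order at most $d$ on $L$. Moreover, $L\subset T$.
\end{lemma}

\begin{proof}
The first claim is clear if the local degree above $p$ is at most $d$. Under
the other hypothesis, let $L'\subset L$ be finite and Galois over $\Q$. By
Chebotarev's theorem each element of $\Gal(L'/\Q)$ is a Frobenius element above
infinitely many primes, so its order is at most $d$. As $L'$ is arbitrary, the
same holds in $\Gal(L/\Q)$. Finally, $d<p$ forces the pro-$p$ group
$\Gal(\Qpb/T)$ to act trivially on $L$.
\end{proof}

\section{Local preliminaries}

We abbreviate $F(E[N])$ to $F(N)$, and $M$ always denotes a positive integer
prime to $p$. Let $\Q_q$ be the unramified quadratic extension of $\Q_p$ and
$\Z_q$ its ring of integers. We first recall some standard facts, see
\cite[Chapters IV, V, VII]{Sil09}.

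The trace of Frobenius of the reduction of $E$ is divisible by $p$ and has
absolute value at most $2\sqrt p<p$. So it vanishes, and the $q$-power
Frobenius of the reduction is $[-p]$. As reduction is injective on $E[M]$, we
obtain the following.
\begin{itemize}
\item[(E1)] The extension $\Q_p(M)/\Q_p$ is unramified. An element of $D$ that
induces $x\mapsto x^q$ on the residue field $\overline{\F}_p$ acts on $E[M]$ as
multiplication by $-p$.
\end{itemize}
The reduction has no point of order $p$, so $E[p^n]$ lies in the formal group
$\widehat E$ of a minimal equation at $p$. We write $t(P)$ for the formal
parameter of a point $P$. The endomorphism $[-p](X)=-pX+\cdots$ of
$\widehat E$ is congruent to $X^q$ modulo $p$. Hence $\widehat E$ is a
Lubin--Tate group over $\Z_q$ for the uniformizer $-p$, and the theorem of
Lubin and Tate (\cite{LT65}, \cite[Theorem V.5.4]{Neu99}) reads as follows.
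\begin{itemize}
\item[(E2)] For $n\geq1$ the group $E[p^n]$ is a free $\Z_q/p^n\Z_q$-module of
rank one, and the action on it identifies $\Gal(\Q_q(p^n)/\Q_q)$ with
$(\Z_q/p^n\Z_q)^*$. This extension is totally ramified of degree
$(q-1)q^{n-1}$. If $P$ has order $p^n$, then
$|t(P)|_p=p^{-1/((q-1)q^{n-1})}$.
\end{itemize}
In particular $\Q_q(p)/\Q_p$ is tamely ramified. Together with (E1) and Lemma
\ref{lem:base} this gives
\begin{equation}\label{eq:tower}
T(p)=T\qquad\text{and}\qquad L(p^nM)\subset T(p^n)\quad\text{for all }n\geq1.
\end{equation}

\begin{lemma}\label{lem:central}
There are $\tau\in D$ and an integer $f$ with $1\leq f\leq d$ such that
\begin{itemize}
\item[(i)] the restriction of $\tau$ is central in $\Gal(L(\Etor)/\Q)$,
\item[(ii)] $\tau$ induces $x\mapsto x^{q^f}$ on $\overline{\F}_p$,
\item[(iii)] $\tau(\zeta)=\zeta^{4^f}$ for every root of unity $\zeta$ of
$p$-power order.
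\end{itemize}
\end{lemma}

\begin{proof}
The union of the fields $\Q_q(p^n)$ is totally ramified over $\Q_q$, hence
linearly disjoint from the maximal unramified extension of $\Q_q$. So by (E2)
some $\varphi\in D$ induces $x\mapsto x^q$ on $\overline{\F}_p$ and acts on
every $E[p^n]$ as multiplication by $2$. Let $f\leq d$ be its order on $L$ and
put $\tau=\varphi^f$. Then (ii) holds, and (iii) follows from the Weil pairing.
By (E1), $\tau$ acts as a scalar on every $E[N]$. It is also trivial on $L$,
which proves (i).
\end{proof}

We fix this $\tau$ and this $f$ from now on.

\begin{lemma}\label{lem:congruence}
Let $n\geq2$ and $\psi\in\Gal(\Qpb/T(p^{n-1}))$. Then every $x\in T(p^n)$
satisfies
\[
\psi^p(x)=x\qquad\text{and}\qquad |\psi(x)-x|_p\leq p^{-1/q}|x|_p .
\]
\end{lemma}

\begin{proof}
Let $P$ be any point of order $p^n$. As $\psi$ fixes $pP$, the point
$R=\psi(P)-P$ lies in $E[p]$ and is therefore fixed by $\psi$. So
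$\psi^p(P)=P+pR=P$, which gives the first claim.

Put $t=t(P)$. We have $\psi(t)=\widehat E(t,t(R))$, and the formal group law
satisfies $\widehat E(X,Y)\equiv X \bmod Y$. By (E2),
\[
\Bigl|\frac{\psi(t)}{t}-1\Bigr|_p\leq\frac{|t(R)|_p}{|t|_p}
\leq p^{-\frac1{q-1}+\frac1{(q-1)q}}=p^{-1/q}.
\]
It follows that $|\psi(t^i)-t^i|_p\leq p^{-1/q}|t^i|_p$ for all $i\geq0$.

The valuations of the elements of $T^*$ have denominators prime to $p$, whereas
$t$ has valuation $1/((q-1)q^{n-1})$. So in a sum
\[
x=\sum_{0\leq i<q^{n-1}}a_it^i\qquad(a_i\in T)
\]
the non-zero terms have distinct absolute values, and
$|x|_p=\max_i|a_it^i|_p$. In particular these powers of $t$ are linearly
independent over $T$. Since $[T(p^n):T]\leq[\Q_q(p^n):\Q_q(p)]=q^{n-1}$, every
$x\in T(p^n)$ is such a sum. As $\psi$ fixes the $a_i$, the second claim
follows term by term.
\end{proof}

\section{From congruences to heights}

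Conjugate numbers have equal height, and $h(x^k)=kh(x)$ for $k\geq1$. So
Kronecker's theorem shows that for $x\in\Qb^*$ and every integer $k\geq2$,
\begin{equation}\label{eq:kronecker}
\tau(x)/x^k\in\mu_\infty\quad\text{implies}\quad x\in\mu_\infty .
\end{equation}
The next lemma serves both the tamely and the wildly ramified case.

\begin{lemma}\label{lem:height}
Let $K/\Q$ be a finite Galois extension and let $x,y\in K^*$ with
$x/y\notin\mu_\infty$. Let $\delta,\varepsilon>0$ with
$\delta\varepsilon\geq p^{-6}$. Suppose that at least $\delta[K:\Q]$ elements
$\sigma\in\Gal(K/\Q)$ satisfy
\[
|\sigma(x)-\sigma(y)|_p\leq
p^{-\varepsilon}\max(1,|\sigma(x)|_p)\max(1,|\sigma(y)|_p).
\]
Then $h(x)+h(y)\geq3p^{-14}$.
\end{lemma}

\begin{proof}
Put $m=p^8$. The polynomial
\[
\Delta(X,Y)=\prod_{0\leq i<j<m}(X^{j-i}-Y^{j-i})
\]
is homogeneous of degree $b=\binom m2\frac{m+1}3$, and $\Delta(x,y)\neq0$. For
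a place $w$ of $K$ let $d_w$ be its local degree and put
$B_w=\max(1,|x|_w)\max(1,|y|_w)$, where $|\cdot|_w$ extends a standard absolute
value of $\Q$.

For a complex number $z$ with $|z|=1$, Vandermonde's formula and Hadamard's
inequality give $|\Delta(z,1)|=|\det(z^{ij})_{0\leq i,j<m}|\leq m^{m/2}$. By
the maximum principle the bound on $|\Delta(z,1)|=|\Delta(1,z)|$ holds for
$|z|\leq1$ as well. By homogeneity,
\[
|\Delta(x,y)|_w\leq m^{m/2}B_w^b\qquad\text{for infinite }w.
\]
At a finite place we have $|x^k-y^k|_w\leq|x-y|_wB_w^{k-1}$ for $k\geq 1$, so
\[
|\Delta(x,y)|_w\leq\bigl(|x-y|_w/B_w\bigr)^{\binom m2}B_w^b
\qquad\text{for finite }w.
\]
Here the quotient $|x-y|_w/B_w$ is at most $1$. Each place $w$ above $p$ equals
$|\sigma(\cdot)|_p$ for exactly $d_w$ elements $\sigma$. So the quotient is at
most $p^{-\varepsilon}$ on a set of places with $\sum d_w\geq\delta[K:\Q]$. The
product formula for $\Delta(x,y)$ now yields
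\[
0\leq b\,(h(x)+h(y))+\frac m2\log m-\binom m2\delta\varepsilon\log p .
\]
Since $p\geq5$, we have $m-1\geq24p^6$, and we conclude that
\[
h(x)+h(y)\geq\frac3{m+1}\Bigl(\frac{\log p}{p^6}-\frac{8\log p}{m-1}\Bigr)
\geq\frac{2\log p}{p^6(p^8+1)}\geq3p^{-14}.\qedhere
\]
\end{proof}

\section{The tamely ramified case}

\begin{lemma}\label{lem:tame}
Let $K\subset L(\Etor)\cap T$ be a finite Galois extension of $\Q$. Then every
$\gamma\in K^*\setminus\mu_\infty$ satisfies $(q^d+1)h(\gamma)\geq3p^{-14}$.
\end{lemma}

\begin{proof}
Choose $r\geq1$ and $M$ with $K\subset L(p^rM)$. As $K\subset T$, the inertia
subgroup of $D$ acts on $K$ through a cyclic group of order $e$ prime to $p$.
Let $\iota$ be an element of the inertia subgroup that maps to a generator, and
let $k\leq d$ be its order on $L$. By (E1) and (E2), $\iota^{k(q-1)q^{r-1}}$ is
trivial on $L(p^rM)$. Hence the ramification index $e$ divides $k(q-1)$, and
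$e<p^3$.

Put $Q=q^f$. We claim that every $z\in K$ satisfies
\[
|\tau(z)-z^Q|_p\leq p^{-1/e}\max(1,|\tau(z)|_p)\max(1,|z^Q|_p).
\]
If $|z|_p\leq1$, the left side is less than $1$ by Lemma \ref{lem:central}
(ii), hence at most $p^{-1/e}$. If $|z|_p>1$, apply this to $1/z$ and multiply
by $|\tau(z)z^Q|_p$.

Take $z=\sigma(\gamma)$ with $\sigma\in\Gal(K/\Q)$. As $\tau$ commutes with
$\sigma$, the numbers $x=\tau(\gamma)$ and $y=\gamma^Q$ satisfy the inequality
in Lemma \ref{lem:height} with $\delta=1$ and $\varepsilon=p^{-3}$. By
\eqref{eq:kronecker}, $x/y\notin\mu_\infty$. So
$(Q+1)h(\gamma)\geq3p^{-14}$, and $Q\leq q^d$.
\end{proof}

\section{Some group theory}

\begin{lemma}\label{lem:count}
Let $r\geq1$, let $H$ be a subgroup of the kernel of
$\GL_2(\Z/p^r\Z)\to\GL_2(\F_p)$ and let $H_0$ be a normal subgroup of $H$. Then
the equation $x^p=1$ has at most $p^4$ solutions in $H/H_0$.
\end{lemma}

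\begin{proof}
Let $A=1+pX$ and $B=1+pY$ with distinct integer matrices $X$ and $Y$. Write
$A-B=p^kZ$ with $Z$ integral and $Z\not\equiv0\bmod p$. As $p$ is odd,
\[
\frac{A^p-B^p}{p^k}=\sum_{i=0}^{p-1}A^iZB^{p-1-i}
\equiv pZ+p\binom p2(XZ+ZY)\equiv pZ \pmod{p^2}.
\]
So $A^p\equiv B^p\bmod p^r$ implies $A\equiv B\bmod p^{r-1}$, and each fibre of
the $p$-th power map $H\to H$ has at most $p^4$ elements. Therefore at most
$p^4|H_0|$ elements of $H$ have their $p$-th power in $H_0$. They make up at
most $p^4$ cosets of $H_0$.
\end{proof}

\section{The wildly ramified case}

\begin{lemma}\label{lem:wild}
Let $n\geq2$, let $K\subset L(\Etor)\cap T(p^n)$ be a finite Galois extension
of $\Q$ and let $\psi\in\Gal(\Qpb/T(p^{n-1}))$. Then every $\gamma\in K^*$ with
$\psi(\gamma)/\gamma\notin\mu_\infty$ satisfies $2h(\gamma)\geq3p^{-14}$.
\end{lemma}

\begin{proof}
Choose $r\geq1$ and $M$ with $K\subset L(p^rM)$. No relation between $r$ and
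$n$ is needed. The group $H=\Gal(L(p^rM)/L(pM))$ acts faithfully on $E[p^r]$
and trivially on $E[p]$. So Lemma \ref{lem:count} applies to its image
$\overline H$ in $\Gal(K/\Q)$. This image is a normal subgroup, because
$L(pM)/\Q$ is Galois.

By \eqref{eq:tower}, $\psi$ is trivial on $L(pM)$, so $\psi|_K\in\overline H$.
By Lemma \ref{lem:congruence}, $(\psi|_K)^p=1$. Thus all conjugates of
$\psi|_K$ in $\Gal(K/\Q)$ are solutions of $x^p=1$ in $\overline H$, and there
are at most $p^4$ of them. Equivalently, at least $p^{-4}[K:\Q]$ elements
$\sigma\in\Gal(K/\Q)$ commute with $\psi|_K$. For each such $\sigma$, Lemma
\ref{lem:congruence} gives
\[
|\sigma(\psi(\gamma))-\sigma(\gamma)|_p
=|\psi(\sigma(\gamma))-\sigma(\gamma)|_p\leq p^{-1/q}|\sigma(\gamma)|_p .
\]
Now apply Lemma \ref{lem:height} with $x=\psi(\gamma)$, $y=\gamma$,
$\delta=p^{-4}$ and $\varepsilon=p^{-2}$.
\end{proof}

\section{Descent and the final bound}\label{sec:descent}

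\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\alpha\in L(\Etor)^*\setminus\mu_\infty$. Put $g=4^f$ and
\[
\gamma=\tau(\alpha)/\alpha^g .
\]
Then $h(\gamma)\leq(g+1)h(\alpha)\leq p^dh(\alpha)$, and
$\gamma\notin\mu_\infty$ by \eqref{eq:kronecker}. As $q^d+1\leq3p^{2d}$, it
suffices to show that
\begin{equation}\label{eq:goal}
(q^d+1)h(\gamma)\geq3p^{-14}.
\end{equation}
Let $K\subset L(\Etor)$ be the field generated by the conjugates of $\gamma$
over $\Q$. By \eqref{eq:tower} there is a least $n\geq1$ with
$K\subset T(p^n)$. If $n=1$, then $K\subset T$ and \eqref{eq:goal} is Lemma
\ref{lem:tame}.

Let $n\geq2$. Some conjugate of $\gamma$ lies outside $T(p^{n-1})$. Since
$\tau$ is central, replacing $\alpha$ by a conjugate replaces $\gamma$ by the
corresponding conjugate, and this changes neither $K$ nor the heights. So we
may assume that $\psi(\gamma)\neq\gamma$ for some
$\psi\in\Gal(\Qpb/T(p^{n-1}))$. If $\psi(\gamma)/\gamma\notin\mu_\infty$, then
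\eqref{eq:goal} follows from Lemma \ref{lem:wild}.

It remains to rule out $\psi(\gamma)/\gamma\in\mu_\infty$. Put
$\eta=\psi(\alpha)/\alpha$. As $\tau$ and $\psi$ commute on $L(\Etor)$,
\[
\psi(\gamma)/\gamma=\tau(\eta)/\eta^g .
\]
If this is a root of unity, then so is $\eta$ by \eqref{eq:kronecker}. The
element $\psi$ lies in the pro-$p$ group $\Gal(\Qpb/T)$. So if $s$ is a large
power of $p$, then $\psi^s(\alpha)=\alpha$ and $\xi=\eta^s$ has order prime to
$p$. In particular $\xi$ lies in $T$ and is fixed by $\psi$. Iterating
$\psi(\alpha^s)=\xi\alpha^s$ gives $\alpha^s=\psi^s(\alpha^s)=\xi^s\alpha^s$,
whence $\xi=1$. Thus $\eta$ has $p$-power order, and $\tau(\eta)=\eta^g$ by
Lemma \ref{lem:central} (iii). This contradicts $\psi(\gamma)\neq\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Elkies' theorem, $E$ has a supersingular prime $p>\max(3,d)$, and Theorem
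\ref{thm:explicit} gives $c=p^{-3d-14}$.

For the last assertion, fix one curve over $\Q$ for each of the thirteen
rational $j$-invariants with complex multiplication
\cite[Appendix C, \S11]{Sil09}. If $E$ has complex multiplication, it is
isomorphic to one of these curves, say $E'$, over the splitting field $F$ of a
polynomial $X^k-a$ with $k\in\{2,4,6\}$ and $a\in\Q^*$
\cite[Proposition X.5.4]{Sil09}. Then
$L(\Etor)\subset (LF)(E'_{\mathrm{tor}})$. Since $[F:\Q]\leq12$, the local
degrees of $LF$ above all but finitely many primes are at most $12d$. Apply
Theorem \ref{thm:explicit} to $E'$, $LF$ and the least supersingular prime of
$E'$ that exceeds $12d$. The smallest of the thirteen resulting bounds can be
computed from $d$.
\end{proof}

\end{document}
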